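\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\sign}{sign}

\title{The Varopoulos paradigm via dense subgroups of $c_0(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Au\ss{}enhofer, de la Barrera Mayoral, Dikranjan and Mart\'in Peinador proved that an abelian group is bounded if and only if all its metrizable locally quasi-convex group topologies are Mackey. We give a short, self-contained proof. The main step is that every unbounded abelian group contains a copy of a dense subgroup of $c_0(\T)$, the group of null sequences in the circle. One easy computation of a dual group then replaces the separate treatment of $\Z$, $\Q$, the Pr\"ufer groups and the direct sums of finite cyclic groups. No structure theory of abelian groups is needed.
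\end{abstract}

\section{Introduction.}

\subsection{Background on the Mackey property.}

A metrizable locally convex space carries the finest locally convex topology with the given continuous linear forms. Varopoulos \cite{V} found an analogue for locally precompact abelian groups, with characters in the place of linear forms. Chasco, Mart\'in Peinador and Tarieladze \cite{CMPT} took up the question in the larger class of locally quasi-convex groups.

\begin{definition}
Two group topologies on an abelian group are \emph{compatible} if they have the same continuous characters. A locally quasi-convex group topology $\tau$ is \emph{Mackey} if $\nu\le\tau$ for every locally quasi-convex group topology $\nu$ compatible with $\tau$.
\end{definition}

Complete metrizable locally quasi-convex groups are Mackey \cite{CMPT}. Dikranjan, Mart\'in Peinador and Tarieladze \cite{DMPT} showed that completeness cannot be omitted: on $c_0(\T)$ the product topology is compatible with the strictly finer uniform topology. Countable counterexamples were found on $\Z$ in \cite{AD}, and on $\Q$ and the Pr\"ufer groups in \cite{DlB}.

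\subsection{Main results.}

Following \cite{ABDM}, an abelian group is said to satisfy the \emph{Varopoulos paradigm} if it has property $(i)$ below. Our purpose is to give a simpler proof of the main theorem of that paper.

\medskip
\noindent\textbf{Theorem A} (\cite{ABDM})\textbf{.} {\em For an abelian group $G$ the following are equivalent:
\begin{itemize}
\item[$(i)$] all metrizable locally quasi-convex group topologies on $G$ are Mackey;
\item[$(ii)$] $G$ is bounded, that is, $mG=0$ for some integer $m\ge1$.
\end{itemize}}

We state the two implications separately.

\medskip
\noindent\textbf{Theorem B.} {\em On a bounded abelian group, every metrizable locally quasi-convex group topology is Mackey.}

\medskip
\noindent\textbf{Theorem C.} {\em Every unbounded abelian group has two compatible, metrizable, locally quasi-convex group topologies $\tau<\nu$. In particular, $\tau$ is not Mackey.}
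\medskip

Most of the difficulty lies in Theorem C. The proof in \cite{ABDM} uses divisible subgroups, primary components and basic subgroups to reduce it to the groups $\Z$, $\Q$, $\Z(p^\infty)$ and $\bigoplus_n\Z_{m_n}$ with $m_n\to\infty$. For the first three it quotes \cite{AD,DlB}, and for the last it determines a dual group by a series of estimates. We replace all of this by the following elementary embedding theorem.

\medskip
\noindent\textbf{Theorem D.} {\em Every unbounded abelian group has a subgroup isomorphic to a dense subgroup of $c_0(\T)$, taken with the uniform metric.}
\medskip

A dense subgroup has the same continuous characters as the whole group. So the dual has to be computed only once, in $c_0(\T)$, where connectedness makes the computation immediate.

Several ingredients are known, although we prove them all.
\begin{itemize}
\item The dual of $c_0(\T)$ (Lemma \ref{dual}) is known from \cite{G1,DMPT}, and the comparison of the product and uniform topologies is the idea of \cite{DMPT}. Maps into $c_0(\T)$ also occur in work on non-Mackey groups in \cite{AD,G2}. In \cite{AD} the dual of a subgroup of $c_0(\T)$ is computed directly, without using density.
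\item For the group $\Z$, Theorem D is Rolewicz's theorem that $c_0(\T)$ is monothetic \cite{R}.
\item The passage from an open subgroup to the whole group is taken from \cite{ABDM}. Dense embeddings into a group with known dual were used for a different topologization problem in \cite{DS}.
\item For Theorem B we keep the plan of \cite{ABDM}, whose first step is \cite[Proposition 2.1]{AG}. Their inductive construction of a discontinuous character is replaced by an integral. This is the classical argument that a discrete abelian group has no non-trivial Bohr-convergent sequences, a fact whose relevance is remarked on in \cite{ABDM}.
\end{itemize}
What this note adds is the torsion case of Theorem D and the resulting route to Theorem C. Theorem B is proved in \S\ref{bounded}, and Theorems D, C and A in \S\ref{unbounded}.

\subsection{Notation and terminology.}

All groups are abelian, and $\N=\{1,2,\dots\}$. Let $\T=\R/\Z$, write $|t|$ for the distance from $t\in\T$ to $0$, and put $\T_+=\{t:|t|\le\frac14\}$. For $n\in\N$,
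\begin{equation}\label{multiples}
t,2t,\dots,nt\in\T_+\quad\Longleftrightarrow\quad |t|\le\tfrac1{4n}.
\end{equation}
Indeed, ``$\Leftarrow$'' is clear. If $|t|>\frac1{4n}$, the least $k\in\N$ with $k|t|>\frac14$ satisfies $k\le n$ and $k|t|\le\frac12$, so $kt\notin\T_+$. In particular, $\T_+$ contains no non-zero subgroup.

A \emph{character} of $G$ is a homomorphism $G\to\T$. As $\T$ is divisible, characters of subgroups extend to $G$. For a subgroup $H$, the characters of $G$ that vanish on $H$ form a group $H^\perp$. It is compact for pointwise convergence, and the kernels of its elements intersect in $H$.

If $G$ is a topological group and $U\subseteq G$, then $U^\triangleright$ denotes the set of continuous characters that map $U$ into $\T_+$. The set $U$ is \emph{quasi-convex} if $U=\bigcap_{\chi\in S}\chi^{-1}(\T_+)$ for some set $S$ of continuous characters; one may then take $S=U^\triangleright$. The group is \emph{locally quasi-convex} if it has a basis of quasi-convex neighborhoods of $0$.

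Finally, $c_0(\T)$ is the group of sequences $x=(x_j)_{j\in\N}$ in $\T$ with $x_j\to0$. It carries the complete invariant metric given by $\|x\|=\sup_j|x_j|$. The finitely supported sequences form a dense subgroup $\T^{(\N)}$. Those among them with entries in $\Q/\Z$ form a countable dense set.

\section{The bounded case: proof of Theorem B}\label{bounded}

\begin{proof}[Proof of Theorem B]
Suppose that $mG=0$. Let $\tau$ be a metrizable locally quasi-convex group topology on $G$, and let $\nu$ be a compatible locally quasi-convex one. Fix a quasi-convex $\nu$-neighborhood $U$ of $0$. We must show that $U$ is a $\tau$-neighborhood of $0$.

The subgroup $V=\bigcap_{\chi\in U^\triangleright}\ker\chi$ lies in $U$, by quasi-convexity. If $x,2x,\dots,mx\in U$, then every $\chi\in U^\triangleright$ maps the subgroup $\langle x\rangle$ into $\T_+$, and so $x\in V$. These elements $x$ form a $\nu$-neighborhood of $0$, so $V$ is $\nu$-open. Hence every $\chi\in V^\perp$ is $\nu$-continuous, and therefore $\tau$-continuous.

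Integrate with respect to the normalized Haar measure of the compact group $V^\perp$. A non-trivial continuous character of a compact group has mean zero, so
\[
\int_{V^\perp}e^{2\pi i\chi(x)}\,d\chi=
\begin{cases}1&\text{if }x\in V,\\0&\text{if }x\notin V.\end{cases}
\]
If $x_n\to0$ in $\tau$, then the integrals at $x=x_n$ tend to $1$ by dominated convergence. Thus $x_n\in V$ for all large $n$. Since $\tau$ is metrizable, $V$ is a $\tau$-neighborhood of $0$, and so is $U$.
\end{proof}

\section{The unbounded case: proofs of Theorems D and C}\label{unbounded}

We need two properties of $c_0(\T)$.

\begin{lemma}\label{dual}
Every continuous character $\varphi$ of $c_0(\T)$ is a finite integer combination of the coordinates.
\end{lemma}

\begin{proof}
On the $j$-th coordinate circle, $\varphi$ is multiplication by some integer $k_j$. Choose $\delta>0$ such that $\varphi(x)\in\T_+$ whenever $\|x\|\le\delta$. For $N\in\N$ and $0\le s\le\delta$, take $x=(s\sign k_1,\dots,s\sign k_N,0,0,\dots)$. We obtain
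\[
s\sum_{j\le N}|k_j|+\Z\in\T_+\qquad\text{for all }s\in[0,\delta],
\]
which forces $\delta\sum_{j\le N}|k_j|\le\frac14$. As $N$ is arbitrary, only finitely many $k_j$ are non-zero. Now $\varphi(x)=\sum_jk_jx_j$ on $\T^{(\N)}$, and hence everywhere by continuity.
\end{proof}

\begin{lemma}\label{divide}
For $y,t\in c_0(\T)$ and $m\in\N$ there is $z\in c_0(\T)$ with $mz=y$ and $\|z-t\|\le\frac1m$. If $y,t\in\T^{(\N)}$, one can take $z\in\T^{(\N)}$.
\end{lemma}

\begin{proof}
Let $r_j\in(-\frac12,\frac12]$ represent $y_j-mt_j$, and put $z_j=t_j+(\frac{r_j}m+\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $G$ be unbounded.

\smallskip
$(a)$ \emph{$G$ has an element of infinite order.} For each non-empty open set $O\subseteq c_0(\T)$, the set $\{z:mz\in O\text{ for some }m\in\N\}$ is open, and it is dense by Lemma \ref{divide}. Let $O$ run through a countable base. By Baire's theorem some $z$ belongs to all these sets. Then $\langle z\rangle$ is dense, hence infinite, and so isomorphic to a subgroup of $G$.

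\smallskip
$(b)$ \emph{$G$ is a torsion group.} Let $t^1,t^2,\dots\in\T^{(\N)}$ list a dense subset of $c_0(\T)$, each of its elements occurring infinitely often. We construct finite subgroups $0=H_0\le H_1\le\cdots$ of $G$ and injective homomorphisms $f_n:H_n\to\T^{(\N)}$, each extending the previous one, such that $f_n(H_n)$ contains a point within $\frac1n$ of $t^n$ for $n\ge1$. The union of the $f_n$ is then an injective homomorphism $\bigcup_nH_n\to c_0(\T)$ with dense image, as required.

Suppose that $f_{n-1}$ has been defined. Since $H_{n-1}$ is finite, the torsion group $G/H_{n-1}$ is unbounded. So some coset $x+H_{n-1}$ has finite order $m\ge n$. Lemma \ref{divide} gives $z\in\T^{(\N)}$ with
\begin{equation}\label{root}
mz=f_{n-1}(mx)\qquad\text{and}\qquad\|z-t^n\|\le\tfrac1m .
\end{equation}
Choose a coordinate $j$ at which $t^n$ and all elements of the finite set $f_{n-1}(H_{n-1})$ vanish, and change $z_j$ to $\frac1m+\Z$. This preserves \eqref{root}. Put $H_n=H_{n-1}+\langle x\rangle$ and
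\[
f_n(h+kx)=f_{n-1}(h)+kz\qquad(h\in H_{n-1},\ k\in\Z).
\]
By the equation in \eqref{root}, $f_n$ is a well-defined homomorphism, and $f_n(x)=z$ is within $\frac1n$ of $t^n$. If $f_n(h+kx)=0$, the $j$-th coordinate shows that $m$ divides $k$. Then $h+kx\in H_{n-1}$, so $h+kx=0$ by the injectivity of $f_{n-1}$. Thus $f_n$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $G$ be unbounded. By Theorem D we may identify a subgroup $H$ of $G$ with a dense subgroup of $c_0(\T)$. For $n\in\N$ put
\[
U_n=\{x\in H:|x_j|\le\tfrac1{4n}\text{ for }j\le n\},\qquad
V_n=\{x\in H:|x_j|\le\tfrac1{4n}\text{ for all }j\}.
\]
The sets $U_n$ are symmetric, decrease to $\{0\}$, and satisfy $U_{2n}+U_{2n}\subseteq U_n$; the same holds for the $V_n$. Hence $(U_n)$ and $(V_n)$ are bases at $0$ of metrizable group topologies $\tau\le\nu$ on $G$. They induce on $H$ the product topology and the uniform topology, respectively. In both of them $H$ is open, so a character of $G$ is continuous as soon as its restriction to $H$ is.

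\smallskip
\emph{Both topologies are locally quasi-convex.} Extend the $j$-th coordinate of $H$ to a character $\chi_j$ of $G$. The $\chi_j$ and the elements of $H^\perp$ are continuous for both topologies. Since $\T_+$ has no non-zero subgroup, $H=\bigcap_{\chi\in H^\perp}\chi^{-1}(\T_+)$. So \eqref{multiples} gives
\[
U_n=\bigcap_{\chi\in S}\chi^{-1}(\T_+),\qquad\text{where } S=H^\perp\cup\{k\chi_j:1\le k\le n,\ 1\le j\le n\}.
\]
The same formula, with $j$ running through $\N$, describes $V_n$.

\smallskip
\emph{They are compatible.} Let $\chi$ be a $\nu$-continuous character of $G$. Since $H$ is dense in $c_0(\T)$ and $\T$ is complete, $\chi|_H$ extends to a continuous character of $c_0(\T)$. By Lemma \ref{dual}, $\chi|_H$ is a finite integer combination of coordinates, so $\chi$ is $\tau$-continuous. The converse follows from $\tau\le\nu$.

\smallskip
\emph{They are different.} Given $n$, choose $x\in H$ within $\frac1{8n}$ of the sequence that has $\frac12+\Z$ in position $n+1$ and $0$ elsewhere. Then $x\in U_n\setminus V_1$. Hence $V_1$ is not a $\tau$-neighborhood of $0$.
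\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem B gives $(ii)\Rightarrow(i)$, and Theorem C gives the contrapositive of $(i)\Rightarrow(ii)$.
\end{proof}

\begin{remark}
The arguments of \cite{AD,DlB,ABDM} show that certain prescribed topologies, such as the $p$-adic topology of $\Z$, are not Mackey. We do not reprove those facts. Theorem A leaves the choice of the topology free, and this is what allows us to arrange density in $c_0(\T)$.
\end{remark}

\end{document}
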